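\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{The Parisi formula for the ground state energy\\ in the spherical mixed $p$-spin models by Gaussian comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen and Sen that identifies the limiting ground state energy of the spherical mixed $p$-spin model with the minimum of a convex functional, and its minimizer with the limit of the rescaled Parisi measures. All mixtures and external fields are covered. If the Parisi formula at positive temperature is granted, as in the earlier proofs, our argument takes about a page. We then dispense with that formula altogether. The main observation is that, on each gap in the support of the minimizer, the optimality conditions compare the model with another mixed $p$-spin model, in which the required energy is reached by following top eigenvectors of the Hessian.
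\end{abstract}

\tableofcontents

\section{Introduction}

Fix $h\in\mathbb{R}$ and real numbers $(\gamma_p)_{p\geq2}$ with $\sum_p2^p\gamma_p^2<\infty$. On the sphere $S_N=\{\sigma\in\mathbb{R}^N:|\sigma|^2=N\}$, the spherical mixed $p$-spin model has the Hamiltonian
\[
H_N(\sigma)=\sum_{p\geq2}\frac{\gamma_p}{N^{(p-1)/2}}\sum_{i_1,\ldots,i_p=1}^Ng_{i_1,\ldots,i_p}\sigma_{i_1}\cdots\sigma_{i_p}+h\sum_{i=1}^N\sigma_i,
\]
whose coefficients $g_{i_1,\ldots,i_p}$ are independent standard Gaussians. Write
\[
\xi(s)=\sum_{p\geq2}\gamma_p^2s^p,\qquad \zeta(s)=h^2s+\xi(s),
\]
and exclude the zero Hamiltonian by assuming $\zeta(1)>0$. The subject of this article is the ground state energy $L_N=\max_{S_N}H_N$. Its first order behavior was determined by Chen and Sen \cite{ChenSen} and, independently, by Jagannath and Tobasco \cite{JT}. Our goal is a simpler proof of their result.

\subsection{The Parisi formula at zero temperature}

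Let $\mathcal{M}$ consist of the distribution functions $x$ on $[0,1]$ that reach the value $1$ at some $\hat q<1$, and put $\hat x(q)=\int_q^1x(s)ds$. At inverse temperature $\beta>0$, the functional of Crisanti and Sommers \cite{CS} is
\[
\mathcal{Q}_\beta(x)=\frac12\Bigl(\beta^2\int_0^1\zeta'(q)x(q)dq+\int_0^{\hat q}\frac{dq}{\hat x(q)}+\log(1-\hat q)\Bigr).
\]
Its unique minimizer $x_\beta\in\mathcal{M}$ is the distribution function of the Parisi measure, see \cite{Tal06}. The Parisi formula at positive temperature, due to Talagrand \cite{Tal06} and Chen \cite{Chen13}, reads
\begin{equation}\label{parisi}
\lim_{N\to\infty}\e F_N(\beta)=\mathcal{Q}_\beta(x_\beta),\qquad F_N(\beta):=\frac1N\log\int_{S_N}e^{\beta H_N(\sigma)}d\sigma,
\end{equation}
where $d\sigma$ is the uniform probability measure.

At zero temperature, $\mathcal{M}$ is replaced by the set $\mathcal{K}$ of pairs $(L,\alpha)$ in which $\alpha:[0,1)\to[0,\infty)$ is nondecreasing and right-continuous and $\int_0^1\alpha(s)ds<L<\infty$. The functional becomes
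\[
\mathcal{Q}(L,\alpha)=\frac12\Bigl((\xi'(1)+h^2)L-\int_0^1\xi''(q)\int_0^q\alpha(s)ds\,dq+\int_0^1\frac{dq}{L-\int_0^q\alpha(s)ds}\Bigr).
\]
We prove the following statement, which is \cite[Theorem 1]{ChenSen}.

\begin{theorem}[Parisi formula for the ground state energy]\label{main}
The limit $GS=\lim_{N\to\infty}L_N/N$ exists almost surely and in $L^1$, and
\[
GS=\min_{(L,\alpha)\in\mathcal{K}}\mathcal{Q}(L,\alpha).
\]
The minimum is attained at exactly one pair $(L_0,\alpha_0)\in\mathcal{K}$. As $\beta\to\infty$,
\begin{equation}\label{limits}
\int_0^1\beta x_\beta(s)ds\to L_0\qquad\text{and}\qquad\beta x_\beta\to\alpha_0\ \text{ vaguely on $[0,1)$}.
\end{equation}
\end{theorem}

\begin{remark}
In \eqref{limits}, $\beta x_\beta$ and $\alpha_0$ are regarded as distribution functions of measures on $[0,1)$, which are tested against continuous functions with compact support in $[0,1)$. As usual, it is enough to check that $\beta x_\beta(q)\to\alpha_0(q)$ at every continuity point $q\in(0,1)$ of $\alpha_0$.
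\end{remark}

Both \cite{ChenSen} and \cite{JT} deduce Theorem \ref{main} from \eqref{parisi}. Chen and Sen control $\beta x_\beta$ through Gibbs averages and the differentiability of the free energy. To show that the limit lies in $\mathcal{K}$, they use the stationarity equations of a second representation of the free energy. Jagannath and Tobasco prove $\Gamma$-convergence on a space of measures, and obtain the strict inequality $L_0>\int_0^1\alpha_0$ within their regularity theory for the limiting problem and its dual. We keep the compactness argument common to these works and use the variable
\[
\phi(q)=L_0-\int_0^q\alpha_0(s)ds
\]
of \cite{JT}. One truncation and one tangent line then give everything that is needed, see Proposition~\ref{prop:var}. A reader who accepts \eqref{parisi} will have the whole theorem by Remark \ref{shortcut}.

The deepest step in these proofs, however, is \eqref{parisi} itself. It rests on Talagrand's analysis of coupled systems \cite{Tal06} or, for general mixtures, on the cavity method and Panchenko's ultrametricity theorem \cite{Chen13,Pan13}. Huang and Sellke \cite{HS} found a simpler proof of its lower bound, and theirs is the work closest to ours. Following Subag \cite{Sub24}, they cut the model into pieces along the radius. The full replica symmetry breaking pieces are handled by Subag's Hessian ascent \cite{Sub21}. The others require the Kac--Rice formula and a second moment computation, truncated by means of interpolation bounds for conditioned models.

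We use the same decomposition, but reduce every piece to Hessian ascent. In a model with mixture $\eta$, this method reaches the energy $\int\sqrt{\eta''}$. The minimum of $\mathcal{Q}$ equals $\int_0^11/\phi$, so we would like to have $\eta''=\phi^{-2}$. A function with this property appears in \cite{JT} as the solution of an obstacle problem. Our observation is that on an interval $(a,b)$ where $\alpha_0$ has a constant value $m$, the series
\begin{equation}\label{series}
\frac{1}{\phi(a+s)^2}=\frac1{(\phi(a)-ms)^2}=\sum_{j\geq0}\frac{(j+1)m^j}{\phi(a)^{j+2}}s^j
\end{equation}
has nonnegative coefficients. On such an interval $\eta$ is therefore the mixture of an actual spin glass. The optimality conditions for $\phi$ say that, at nonnegative overlaps, this spin glass has smaller increments than the corresponding piece of the original model. Gaussian comparison then transfers the lower bound. To our knowledge this step is new. The upper bound is Guerra's \cite{Guerra}, in the form of Aizenman, Sims and Starr \cite{ASS}, carried out at zero temperature on a finite tree.

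The resulting proof does not use \eqref{parisi}, the cavity method, ultrametricity, the Kac--Rice formula or the second moment method. It uses Gaussian concentration, Dudley's bound and Slepian's inequality \cite[Chapters 1--2]{AT}, Ehrhard's inequality, the semicircle law, and Talagrand's positivity principle. The last is a statement about arbitrary measures on the sphere, with a short proof through the Ghirlanda--Guerra identities \cite{Pan07}. Its only role is to discard negative overlaps.

\subsection{Structure of the paper}

Section \ref{sec:var} treats the variational problem. It proves all the assertions about $(L_0,\alpha_0)$ and derives the optimality conditions. Sections \ref{sec:upper} and \ref{sec:lower} bound the ground state energy from above and from below without \eqref{parisi}. The appendix records a standard continuity estimate.

\section{Proof of the convergence of the minimizers}\label{sec:var}

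In this section we write $\mathcal{Q}$ and $\mathcal{Q}_\beta/\beta$ in the same variable, after which they differ in a single term. Let $\mathcal{C}$ be the convex cone of continuous, concave, nonincreasing functions $\psi:[0,1]\to[0,\infty)$, and set
\[
\mathcal{E}(\psi)=\frac12\Bigl(h^2\psi(0)+\int_0^1\xi''\psi+\int_0^1\frac1\psi\Bigr)\in(0,\infty].
\]
Derivatives of concave functions are taken from the right. The formula $\psi(q)=L-\int_0^q\alpha$ is a bijection from $\mathcal{K}$ onto $\{\psi\in\mathcal{C}:\psi(1)>0\}$, under which $\mathcal{Q}(L,\alpha)=\mathcal{E}(\psi)$. For $x\in\mathcal{M}$ and $\psi=\beta\hat x\in\mathcal{C}$, integration by parts gives
\begin{equation}\label{rewrite}
\frac{\mathcal{Q}_\beta(x)}\beta=\frac12\Bigl(h^2\psi(0)+\int_0^1\xi''\psi+\int_0^1\Bigl(\frac1{\psi(q)}-\frac1{\beta(1-q)}\Bigr)dq\Bigr).
\end{equation}
The last integrand is nonnegative because $x\leq1$.

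\subsection{The zero temperature limit}

\begin{proposition}\label{prop:var}
The functional $\mathcal{E}$ has a unique minimizer $\phi$ on $\mathcal{C}$, and $\phi(1)>0$. Hence $(L_0,\alpha_0):=(\phi(0),-\phi')$ is the unique minimizer of $\mathcal{Q}$ on $\mathcal{K}$. Moreover, \eqref{limits} holds and $\mathcal{Q}_\beta(x_\beta)/\beta\to\mathcal{E}(\phi)$.
\end{proposition}

\begin{proof}
Let $\psi\in\mathcal{C}$ and $\eps>0$. The function $\min(\psi(q)+\eps,\beta(1-q))$ lies in $\mathcal{C}$ and equals $\beta(1-q)$ near $1$. Its slopes thus lie in $[-\beta,0]$, and it is $\beta\hat x$ for some $x\in\mathcal{M}$. For this $x$, the last integrand in \eqref{rewrite} is at most $1/(\psi+\eps)$, so $\mathcal{Q}_\beta(x)/\beta\leq\mathcal{E}(\psi+\eps)\leq\mathcal{E}(\psi)+\eps\zeta'(1)/2$. Therefore
\begin{equation}\label{trunc}
\frac{\mathcal{Q}_\beta(x_\beta)}{\beta}\leq\inf_{\mathcal{C}}\mathcal{E}\qquad\text{for every }\beta>0.
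\end{equation}

Put $\phi_\beta=\beta\hat x_\beta$. Concavity gives $\phi_\beta(q)\geq(1-q)\phi_\beta(0)$, so \eqref{rewrite} and \eqref{trunc} yield $\zeta(1)\phi_\beta(0)\leq2\mathcal{E}(1)$. By Helly's theorem, every sequence $\beta\to\infty$ has a subsequence along which $\phi_\beta$ converges pointwise on $[0,1)$. The limit $\phi$ is concave and nonincreasing, and it is continuous at $0$ since $\phi(q)\geq(1-q)\phi(0)$. Extended to $1$ by continuity, it belongs to $\mathcal{C}$. Along the subsequence, Fatou's lemma in \eqref{rewrite} gives
\[
\mathcal{E}(\phi)\leq\liminf\frac{\mathcal{Q}_\beta(x_\beta)}\beta\leq\limsup\frac{\mathcal{Q}_\beta(x_\beta)}\beta\leq\inf_{\mathcal{C}}\mathcal{E}.
\]
So $\phi$ is a minimizer, and it is the only one because $t\mapsto1/t$ is strictly convex. It follows that $\mathcal{Q}_\beta(x_\beta)/\beta\to\mathcal{E}(\phi)$ and $\phi_\beta\to\phi$ on $[0,1)$ as $\beta\to\infty$. At $q=0$ this is the first limit in \eqref{limits}. The second holds because $\beta x_\beta=-\phi_\beta'$, and derivatives of convergent concave functions converge at every interior point where the limit is differentiable.

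Finally, suppose that $\phi(1)=0$. Choose $a\in(0,1)$ with $\xi''(1)\phi(a)^2<1$, and replace $\phi$ on $[a,1]$ by its tangent line at $a$. The new function is in $\mathcal{C}$, and on $[a,1]$ it lies between $\phi$ and $\phi(a)$. Since $t\mapsto\xi''(q)t+1/t$ decreases on $(0,\phi(a)]$, the replacement does not increase $\mathcal{E}$. By uniqueness, $\phi$ is affine on $[a,1]$. As $\phi(1)=0$, this gives $\int_a^11/\phi=\infty$, a contradiction.
\end{proof}

By Gaussian concentration and the Borel--Cantelli lemma, $(L_N-\e L_N)/N\to0$ almost surely and in $L^1$. Theorem \ref{main} is thus reduced to
\begin{equation}\label{goal}
\lim_{N\to\infty}\frac{\e L_N}N=\mathcal{E}(\phi).
\end{equation}

\begin{remark}\label{shortcut}
If \eqref{parisi} is granted, \eqref{goal} follows at once. For $\delta\in(0,1)$, the cap of radius $\delta\sqrt N$ around a maximizer of $H_N$ has measure at least $(\delta/3)^N$. Integrating only over this cap and using Dudley's bound (Lemma \ref{lem:net} in the appendix), we get
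\[
0\leq\frac{\e L_N}N-\frac{\e F_N(\beta)}\beta\leq C\sqrt\delta+|h|\delta+\frac{\log(3/\delta)}\beta.
\]
Now let $N\to\infty$, $\beta\to\infty$ and $\delta\to0$, in this order. The rest of the paper proves \eqref{goal} without \eqref{parisi}.
\end{remark}

\subsection{Optimality conditions}

Let $\nu$ be the measure on $[0,1)$ with $\nu([0,q])=\alpha_0(q)$. Set $\Gamma=\operatorname{supp}\nu\cup\{1\}$ and $q_0=\min\Gamma$. We call the components of $[q_0,1]\setminus\Gamma$ the \emph{gaps}. The function $\phi$ is constant on $[0,q_0]$, strictly decreasing on $[q_0,1]$, and affine on each gap. Define
\[
g(t)=\int_t^1\Bigl(\zeta'(s)-\int_0^s\phi^{-2}\Bigr)ds,\qquad\text{so that}\qquad g''=\phi^{-2}-\zeta''.
\]
The conditions below are those of \cite[Theorem 2]{ChenSen}. We include their derivation.

\begin{lemma}\label{lem:opt}
We have $g\geq0$ on $[0,1]$, $g=g'=0$ on $\Gamma$, and $\mathcal{E}(\phi)=\int_0^11/\phi$.
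\end{lemma}

\begin{proof}
Since $\phi\geq\phi(1)>0$, the derivative of $2\mathcal{E}$ at $\phi$ in a direction $\psi\in\mathcal{C}$ is
\[
\ell(\psi)=h^2\psi(0)+\int_0^1(\xi''-\phi^{-2})\psi.
\]
As $\mathcal{C}$ is a convex cone, $\ell\geq0$ on $\mathcal{C}$ and $\ell(\phi)=0$. The latter is the formula for $\mathcal{E}(\phi)$. For $\psi_t(q)=1-\max(q,t)$, Fubini's theorem gives $g(t)=\ell(\psi_t)\geq0$. From $\phi=\phi(1)+\int\psi_t\,\nu(dt)$ we obtain
\[
0=\ell(\phi)=\phi(1)\ell(1)+\int g\,d\nu.
\]
Both terms are nonnegative, so $g=0$ on $\Gamma$ and $g'(1)=-\ell(1)=0$. Points of $\Gamma\cap(0,1)$ are interior minima of $g$, so $g'$ vanishes there. If $0\in\Gamma$, then $0\leq g'(0)=-h^2$, so $g'(0)=0$.
\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

We shall compare models with different covariances on spheres of different radii. A \emph{mixture} is a power series $\kappa(s)=\sum_{p\geq1}c_ps^p$ with $c_p\geq0$. Its field
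\[
Y_\kappa(\sigma)=\sum_{p\geq1}\sqrt{c_p}\sum_{i_1,\ldots,i_p=1}^Ng_{i_1,\ldots,i_p}\sigma_{i_1}\cdots\sigma_{i_p}
\]
has covariance $\kappa(\sigma\cdot\sigma')$. For $r\geq0$, always smaller than the radius of convergence of $\kappa$, put
\[
S(r)=\{\sigma\in\mathbb{R}^N:|\sigma|^2=r\},\qquad M_N(\kappa,r)=N^{-1/2}\max_{S(r)}Y_\kappa.
\]
By Gaussian concentration, $M_N-\e M_N\to0$ in probability. The linear part of $Y_\zeta$ is $|h|z\cdot\sigma$ with $z$ a standard Gaussian vector. Since $Y_\xi$ is rotation invariant in law, we may rotate $|h|z$ to the direction of $(h,\ldots,h)$. This shows that
\begin{equation}\label{field}
\Bigl|\frac{\e L_N}N-\e M_N(\zeta,1)\Bigr|\leq|h|\,\e\Bigl|\frac{|z|}{\sqrt N}-1\Bigr|\to0.
\end{equation}

\subsection{Two auxiliary lemmas}

We use Talagrand's positivity principle in the form given by Panchenko \cite[Theorem 1]{Pan07}. For each $\eps>0$ there is $V<\infty$ with the following property. For every $N$ there is a random function $P$ on $S(1)$ which, given some auxiliary random variables, is a centered Gaussian process of variance at most $V$, such that for every probability measure $\mu$ on $S(1)$,
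\begin{equation}\label{pos}
\e\,\mu_P^{\otimes2}(\sigma\cdot\sigma'\leq-\eps)\leq\eps,\qquad\text{where }d\mu_P=\frac{e^Pd\mu}{\int e^Pd\mu}.
\end{equation}
Inserting $P$ into the usual proof of the Sudakov--Fernique inequality, as was done for Guerra's bound in \cite{Tal03}, lets us ignore negative overlaps. For a process $A$, write $D_A(j,j')=\frac12\e(A(j)-A(j'))^2$.

\begin{lemma}\label{lem:comp}
Fix a mixture $\kappa$ and $r>0$. Let $T$ be a finite set with $\log|T|=O(N)$. Let $A(\sigma,w)=Y_\kappa(\sigma)+y_w$ and $B(\sigma,w)$ be continuous centered Gaussian processes on $S(r)\times T$. Suppose that, for a constant $C$ independent of $N$,
\[
(D_B-D_A)\bigl((\sigma,w),(\sigma',w')\bigr)\geq-C\max(-\sigma\cdot\sigma',0).
\]
Then $\e\max A\leq\e\max B+o(\sqrt N)$.
\end{lemma}

In each application, $D_B-D_A$ is a Lipschitz function of $R=\sigma\cdot\sigma'$, uniformly in $w,w'$ and $N$. We will therefore only check that it is nonnegative when $R\geq0$.

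\begin{proof}
Let $J$ be the product of $T$ and the net in Lemma \ref{lem:net}. Then $\log|J|=O(N)$, and restricting $A$ to $J$ lowers $\e\max A$ by at most a constant times $\sqrt{\delta N}$. As $\delta$ is arbitrary, it suffices to bound $\e\max_JA$. Fix $\lambda>0$ and take $P$ as in \eqref{pos} with $\eps=\lambda^{-2}$. With $A,B,P$ independent, define
\[
f(t)=\frac1{\lambda N}\e\log\sum_{j=(\sigma,w)\in J}\exp\Bigl(\lambda\sqrt N\bigl(\sqrt{1-t}A(j)+\sqrt tB(j)\bigr)+P(\sigma/\sqrt r)\Bigr).
\]
Gaussian integration by parts gives $f'(t)=\frac\lambda2\e\langle(D_B-D_A)(j,j')\rangle$, where $j,j'$ are sampled independently with probabilities proportional to the summands. Applying \eqref{pos} conditionally on $A$ and $B$, we find $\e\langle\max(-\sigma\cdot\sigma',0)\rangle\leq2r\eps$, so $f'\geq-Cr/\lambda$. Hence
\[
\frac{\e\max_JA}{\sqrt N}\leq f(0)\leq f(1)+\frac{Cr}\lambda\leq\frac{\e\max B}{\sqrt N}+\frac{\log|J|+V/2}{\lambda N}+\frac{Cr}\lambda.
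\]
The first inequality keeps only the summand that maximizes $A$, and the last uses Jensen's inequality in $P$. Let $N\to\infty$ and then $\lambda\to\infty$.
\end{proof}

\begin{lemma}\label{lem:gauss}
Let $q_0\leq a<b\leq1$, $m=(\phi(a)-\phi(b))/(b-a)$ and $\Delta=\int_a^b\phi^{-2}$. For $z\sim N(0,\Delta I_N)$ and $y\in\mathbb{R}^N$,
\[
\e\exp\Bigl(\frac m2\phi(b)|y+z|^2\Bigr)\leq\Bigl(\frac{\phi(a)}{\phi(b)}\Bigr)^{N/2}\exp\Bigl(\frac m2\phi(a)|y|^2\Bigr).
\]
\end{lemma}

\begin{proof}
Since $\phi$ lies above its chord, $\Delta\leq(b-a)/(\phi(a)\phi(b))$. Thus $\rho:=1-m\phi(b)\Delta\geq\phi(b)/\phi(a)$. The expectation equals $\rho^{-N/2}\exp(m\phi(b)|y|^2/(2\rho))$.
\end{proof}

\subsection{Comparison with linear fields}

\begin{proposition}\label{prop:upper}
$\limsup_{N\to\infty}\e M_N(\zeta,1)\leq\int_0^11/\phi$.
\end{proposition}

\begin{proof}
Fix $\eps\in(0,1)$. Choose points $q_0<q_1<\cdots<q_k=1$ of $\Gamma$, with $k=0$ if $q_0=1$, such that the linear interpolation $\bar\phi$ of $\phi$ at $0,q_0,\ldots,q_k$ satisfies $(1-\eps)\phi\leq\bar\phi\leq\phi$. This is possible because each $(q_{i-1},q_i)$ can be taken to be either a gap or as short as we wish. Let $-m_i$ be the slope of $\bar\phi$ on this interval, so that $0=:m_0<m_1\leq\cdots\leq m_k$. Put $\theta(q)=q\zeta'(q)-\zeta(q)$. Since $g=g'=0$ on $\Gamma$,
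\[
\Delta_i:=\zeta'(q_i)-\zeta'(q_{i-1})=\int_{q_{i-1}}^{q_i}\frac{dq}{\phi(q)^2},\qquad
\theta_i:=\theta(q_i)-\theta(q_{i-1})=\int_{q_{i-1}}^{q_i}\frac{q\,dq}{\phi(q)^2}.
\]

Take a rooted tree of depth $k$ in which each vertex at depth $i-1$ has $n_i=\lceil\exp(Nm_i^2\theta_i/2)\rceil$ children, and let $T$ be its set of leaves. Attach an $N(0,\zeta'(q_0)I_N)$ vector to the root. To each vertex at depth $i\geq1$, attach an $N(0,\Delta_iI_N)$ vector and an $N(0,\theta_i)$ scalar. All of these are independent of each other and of $Y_\zeta$. Let $Z_v$ and $y_v$ be the sums of the vectors and of the scalars along the path from the root to $v$. For $w\in T$, set
\[
A(\sigma,w)=Y_\zeta(\sigma)+y_w,\qquad B(\sigma,w)=Z_w\cdot\sigma.
\]
If the last common ancestor of $w,w'$ has depth $i$, then
\[
D_B-D_A=\zeta(R)-\zeta(q_i)-\zeta'(q_i)(R-q_i),
\]
which is nonnegative for $R\geq0$ by convexity. Lemma \ref{lem:comp} gives
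\begin{equation}\label{guerra}
\e M_N(\zeta,1)\leq N^{-1/2}\Bigl(\e\max_{w\in T}|Z_w|-\e\max_{w\in T}y_w\Bigr)+o(1).
\end{equation}
Moving at each level to the child with the largest scalar shows that
\begin{equation}\label{greedy}
\e\max_{w\in T}y_w\geq(1-o(1))\sum_{i=1}^k\sqrt{2\theta_i\log n_i}=\sqrt N\Bigl(\sum_{i=1}^km_i\theta_i-o(1)\Bigr).
\end{equation}

To bound the other maximum, let $U_v$ be the largest value of $\frac12\phi(1)|Z_w|^2$ over the leaves $w$ descending from $v$. We claim that for $v$ at depth $i$,
\[
\frac1{m_i}\log\e\bigl[e^{m_iU_v}\bigm|Z_v\bigr]\leq\frac{\phi(q_i)}2|Z_v|^2+\sum_{j>i}\frac1{m_j}\Bigl(\log n_j+\frac N2\log\frac{\phi(q_{j-1})}{\phi(q_j)}\Bigr),
\]
where the left side means $\e[U_v\mid Z_v]$ if $i=0$. For $i=k$ this is an equality. To pass from depth $i$ to depth $i-1$, raise $m_{i-1}$ to $m_i$ by Jensen's inequality, bound $e^{m_iU_v}$ by the sum of $e^{m_iU_{v'}}$ over the $n_i$ children $v'$ of $v$, and apply the induction hypothesis and Lemma \ref{lem:gauss}.

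We use the claim at the root. Note that $m_j^{-1}\log(\phi(q_{j-1})/\phi(q_j))=\int_{q_{j-1}}^{q_j}1/\bar\phi$, and that $g'(q_0)=0$ gives $\phi(q_0)\zeta'(q_0)=\int_0^{q_0}1/\bar\phi$. Since $2|Z|/\sqrt N\leq1/\phi(1)+\phi(1)|Z|^2/N$, we obtain
\[
\frac2{\sqrt N}\e\max_{w\in T}|Z_w|\leq\frac1{\phi(1)}+\int_0^1\frac1{\bar\phi}+\sum_{i=1}^km_i\theta_i+o(1).
\]
Together with \eqref{guerra} and \eqref{greedy}, this yields
\[
2\limsup_{N\to\infty}\e M_N(\zeta,1)\leq\frac1{\phi(1)}+\int_0^1\frac1{\bar\phi}-\sum_{i=1}^km_i\theta_i.
\]
Finally,
\[
\sum_{i=1}^km_i\theta_i\geq(1-\eps)^2\int_0^1q\Bigl(\frac1{\bar\phi}\Bigr)'(q)\,dq=(1-\eps)^2\Bigl(\frac1{\phi(1)}-\int_0^1\frac1{\bar\phi}\Bigr),
\]
and the result follows as $\eps\to0$.
\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

We build a configuration of high energy by moving away from the origin in orthogonal steps. The starting point of a step depends on the disorder. To take a union bound over all starting points, we need each step to fail with a very small probability. Call a sequence of events \emph{negligible} if, for every $K$, its probabilities are eventually below $e^{-KN}$. Define
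\[
e(\kappa,r)=\liminf_{N\to\infty}\e M_N(\kappa,r),\qquad u(\kappa,r)=\sup\bigl\{t:\{M_N(\kappa,r)<t\}\text{ is negligible}\bigr\}.
\]
Concentration implies $u\leq e$. A step that starts on $S(a)$ will be governed by the mixture
\[
\kappa_a(s)=\kappa(a+s)-\kappa(a)-\kappa'(a)s.
\]

\subsection{Growth along the radius}

The two lemmas of this subsection are versions of results of Subag \cite{Sub24,Sub21}. We prove them in the form that we need.

\begin{lemma}\label{lem:glue}
For every mixture $\kappa$ and $0\leq a<b$,
\[
e(\kappa,b)\geq e(\kappa,a)+u(\kappa_a,b-a),\qquad u(\kappa,b)\geq u(\kappa,a)+u(\kappa_a,b-a).
\]
\end{lemma}

\begin{proof}
Fix $t<u(\kappa_a,b-a)$ and $\sigma\in S(a)$. On a hyperplane orthogonal to $\sigma$, the field $\tau\mapsto Y_\kappa(\sigma+\tau)-Y_\kappa(\sigma)$ has covariance $\kappa'(a)\tau\cdot\tau'+\kappa_a(\tau\cdot\tau')$. In law, it is the sum of $Y_{\kappa_a}$ and an independent linear function. The linear function vanishes on a subspace of dimension $N-2$. Hence the maximum of the field over $|\tau|^2=b-a$ stochastically dominates $\sqrt{N-2}\,M_{N-2}(\kappa_a,b-a)$. It follows that the event
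\[
\bigl\{M_N(\kappa,b)<N^{-1/2}Y_\kappa(\sigma)+t\bigr\}
\]
is negligible, uniformly in $\sigma$. Take the union over the net of $S(a)$ in Lemma \ref{lem:net}. For every $\delta\in(0,1)$ and all large $N$, that lemma gives
\[
\p\bigl(M_N(\kappa,b)<M_N(\kappa,a)+t-C\sqrt\delta\bigr)\leq2e^{-N/\delta}.
\]
Since $\delta$ is arbitrary, $\{M_N(\kappa,b)<M_N(\kappa,a)+t-\eps\}$ is negligible for every $\eps>0$. This gives the second inequality and, by concentration, the first.
\end{proof}

\begin{lemma}[Hessian ascent]\label{lem:hess}
For every mixture $\kappa$, we have $u(\kappa,r)\geq\int_0^r\sqrt{\kappa''}$.
\end{lemma}

\begin{proof}
It is enough to show that $u(\kappa,r)\geq r\sqrt{\kappa''(0)}$ for all $\kappa$ and $r$. Indeed, $\kappa_a''(0)=\kappa''(a)$, so Lemma \ref{lem:glue} then bounds $u(\kappa,r)$ from below by every left Riemann sum of $\sqrt{\kappa''}$.

The quadratic part of $N^{-1/2}Y_\kappa$ is $\sqrt{\kappa''(0)}\,\sigma\cdot W\sigma$, where $W_{ij}=(g_{ij}+g_{ji})/\sqrt{8N}$. The spectral measure of this GOE matrix converges to the semicircle law on $[-1,1]$, and its integrals against Lipschitz functions concentrate at speed $N^2$ \cite[Theorems 2.1.1 and 2.3.5]{AGZ}. So for each $\eps>0$ there is $c>0$ such that, outside a negligible event, $W$ has at least $cN$ orthogonal eigenvectors in $S(r)$ with eigenvalues above $1-\eps$. Given $W$, the values of the rest of $N^{-1/2}Y_\kappa$ at these orthogonal points are independent centered Gaussians of variance $O(1/N)$. They are all below $-\eps$ with probability at most $e^{-c'N^2}$. Thus $u(\kappa,r)\geq(1-\eps)r\sqrt{\kappa''(0)}-\eps$.
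\end{proof}

\subsection{Crossing a gap}

Lemma \ref{lem:hess} need not be sharp for $\zeta_a$ on a gap $(a,b)$. We apply it instead to the mixture supplied by \eqref{series}.

\begin{proposition}\label{prop:gap}
If $(a,b)$ is a gap, then $u(\zeta_a,b-a)\geq\int_a^b1/\phi$.
\end{proposition}

\begin{proof}
Write $\kappa=\zeta_a$, $r=b-a$, $M=M_N(\kappa,r)$ and $E=\int_a^b1/\phi$. Let $-m<0$ be the slope of $\phi$ on the gap, so that $\phi(a)/\phi(b)=e^{mE}$.

\smallskip
\noindent{\bf Step I: the mean.} Set $\eta(s)=\kappa(s)+g(a+s)$ for $0\leq s\leq r$. By Lemma \ref{lem:opt},
\[
\eta(0)=\eta'(0)=0,\qquad\eta\geq\kappa\ \text{ on }[0,r],\qquad\eta(r)=\kappa(r),\qquad\eta'(r)=\kappa'(r).
\]
Also $\eta''(s)=\phi(a+s)^{-2}$. By \eqref{series}, $\eta$ extends to a mixture whose radius of convergence is $\phi(a)/m>r$. For $A=Y_\eta$ and $B=Y_\kappa$ on $S(r)$, we have $D_B-D_A=\eta(R)-\kappa(R)\geq0$ when $R\geq0$. Lemmas \ref{lem:comp} and \ref{lem:hess} now give
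\begin{equation}\label{mean}
e(\kappa,r)\geq e(\eta,r)\geq\int_0^r\sqrt{\eta''}=E.
\end{equation}
The remaining two steps replace $e(\kappa,r)$ by $u(\kappa,r)$.

\smallskip
\noindent{\bf Step II: the upper tail.} Put $\Delta=\kappa'(r)=\int_a^b\phi^{-2}$ and $\vartheta=r\kappa'(r)-\kappa(r)=\int_0^rs\eta''(s)ds$. Since $m\eta''(s)$ is the derivative of $1/\phi(a+s)$, integration by parts gives $m\vartheta=r/\phi(b)-E$. Let $y\sim N(0,\vartheta)$ be independent of $Y_\kappa$, and let $z\sim N(0,\Delta I_N)$. On $S(r)$, the fields $Y_\kappa(\sigma)+y$ and $z\cdot\sigma$ have the same variance. Their covariances satisfy $\kappa(R)+\vartheta\geq\Delta R$ for all $R\in[-r,r]$, because $\kappa'\leq\Delta$ there. By Slepian's inequality, $\sqrt NM+y$ is stochastically dominated by $\sqrt r|z|$. Hence, by Lemma \ref{lem:gauss},
\[
e^{Nm^2\vartheta/2}\,\e e^{mNM}\leq\e e^{m\sqrt{Nr}|z|}\leq\e\exp\Bigl(\frac{mNr}{2\phi(b)}+\frac m2\phi(b)|z|^2\Bigr)\leq\exp\Bigl(\frac{mN}2\Bigl(\frac r{\phi(b)}+E\Bigr)\Bigr).
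\]
This says that $\e e^{mNM}\leq e^{mNE}$, and so
\begin{equation}\label{tail}
\p(M>E+\eps)\leq e^{-m\eps N}\qquad\text{for all }\eps>0.
\end{equation}

\smallskip
\noindent{\bf Step III: the lower tail.} Let $\Phi$ be the standard normal distribution function. Ehrhard's inequality \cite{Ehr} implies that, for the maximum $M$ of any continuous Gaussian process on a compact set,
\[
\Psi(t)=\Phi^{-1}\bigl(\p(M\leq t)\bigr)
\]
is concave. Its use for lower tails comes from Paouris and Valettas \cite{PV}; see \cite{Chen23} for a related argument in spin glasses. Fix $0<\eps<\delta$. For large $N$, \eqref{mean} and concentration give $\Psi(E-\eps)\leq0$, while \eqref{tail} gives $\Psi(E+\eps)\geq\sqrt{m\eps N}$. By concavity,
\[
\Psi(E-\delta)\leq-\frac{\delta-\eps}{2\eps}\sqrt{m\eps N},\qquad\text{so}\qquad\p(M\leq E-\delta)\leq\exp\Bigl(-\frac{m(\delta-\eps)^2}{8\eps}N\Bigr).
\]
As $\eps$ can be arbitrarily small, $\{M\leq E-\delta\}$ is negligible for every $\delta>0$.
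\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[\bf Proof of Theorem \ref{main}]
We have to prove \eqref{goal}. In view of Lemma \ref{lem:opt}, \eqref{field} and Proposition~\ref{prop:upper}, it remains to show that $e(\zeta,1)\geq\int_0^11/\phi$.

We start with $[0,q_0]$, where $\phi=L_0$. Suppose that $q_0>0$ and take $\eta(s)=s^2/(2L_0^2)$. On $[0,q_0]$ we have $\eta'-\zeta'=g'$. So for $A=Y_\eta$ and $B=Y_\zeta$ on $S(q_0)$ and $R\geq0$,
\[
D_B-D_A=g(R)-g(q_0)=g(R)\geq0.
\]
Lemmas \ref{lem:comp} and \ref{lem:hess} give $e(\zeta,q_0)\geq q_0/L_0=\int_0^{q_0}1/\phi$. This bound is trivial if $q_0=0$.

Next, let $G$ be a union of finitely many gaps. Their endpoints cut $[q_0,1]$ into finitely many intervals. Apply Lemma \ref{lem:glue} to these intervals in turn, using Proposition \ref{prop:gap} on the chosen gaps and Lemma \ref{lem:hess} on the others. We obtain
\[
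e(\zeta,1)\geq\int_{[0,q_0]\cup G}\frac1\phi+\int_\Gamma\sqrt{\zeta''}.
\]
Since $g'=0$ on $\Gamma$, we have $g''=0$ at every non-isolated point of $\Gamma$. Thus $\sqrt{\zeta''}=1/\phi$ at all but countably many points of $\Gamma$. Letting $G$ increase to the union of all gaps completes the proof.
\end{proof}

\appendix
\setcounter{secnumdepth}{0}
\section{Appendix}

We record the standard estimate that allowed us to replace spheres by finite sets.

\begin{lemma}\label{lem:net}
Fix a mixture $\kappa$ and $r\geq0$. For $\delta\in(0,1)$, the sphere $S(r)$ has a $\delta\sqrt r$-net with at most $(3/\delta)^N$ points. Moreover,
\[
\omega_\delta:=N^{-1/2}\max\bigl\{Y_\kappa(\sigma)-Y_\kappa(\tau):\sigma,\tau\in S(r),\ |\sigma-\tau|\leq\delta\sqrt r\bigr\}
\]
satisfies $\e\omega_\delta\leq C\sqrt\delta$ and $\p(\omega_\delta>C\sqrt\delta)\leq e^{-N/\delta}$, where $C$ depends only on $\kappa$ and $r$.
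\end{lemma}

\begin{proof}
The first assertion is the usual volume bound. Since $\kappa'\leq\kappa'(r)$ on $[-r,r]$,
\[
\e\bigl(Y_\kappa(\sigma)-Y_\kappa(\tau)\bigr)^2=2\bigl(\kappa(r)-\kappa(\sigma\cdot\tau)\bigr)\leq\kappa'(r)|\sigma-\tau|^2.
\]
Dudley's bound then gives $\e\omega_\delta\leq C_1\int_0^\delta\sqrt{\log(3/s)}\,ds\leq C_2\sqrt\delta$. The variable $\omega_\delta$ is a maximum of centered Gaussians with variances at most $r\kappa'(r)\delta^2/N$. By Gaussian concentration, it exceeds its mean by more than $\sqrt{2r\kappa'(r)\delta}$ with probability at most $e^{-N/\delta}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} Adler, R. J., Taylor, J. E. (2007) \emph{Random Fields and Geometry}. Springer.

\bibitem{ASS} Aizenman, M., Sims, R., Starr, S. (2003) An extended variational principle for the SK spin-glass model. \emph{Phys. Rev. B} {\bf 68}, 214403.

\bibitem{AGZ} Anderson, G. W., Guionnet, A., Zeitouni, O. (2010) \emph{An Introduction to Random Matrices}. Cambridge University Press.

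\bibitem{Chen13} Chen, W.-K. (2013) The Aizenman--Sims--Starr scheme and Parisi formula for mixed $p$-spin spherical models. \emph{Electron. J. Probab.} {\bf 18}, no. 94, 1--14.

\bibitem{Chen23} Chen, W.-K. (2023) A Gaussian convexity for logarithmic moment generating functions with applications in spin glasses. arXiv:2311.08351.

\bibitem{ChenSen} Chen, W.-K., Sen, A. (2017) Parisi formula, disorder chaos and fluctuation for the ground state energy in the spherical mixed $p$-spin models. \emph{Comm. Math. Phys.} {\bf 350}, 129--173. arXiv:1512.08492.

\bibitem{CS} Crisanti, A., Sommers, H.-J. (1992) The spherical $p$-spin interaction spin glass model: the statics. \emph{Z. Phys. B} {\bf 87}, 341--354.

\bibitem{Ehr} Ehrhard, A. (1983) Sym\'etrisation dans l'espace de Gauss. \emph{Math. Scand.} {\bf 53}, 281--301.

\bibitem{Guerra} Guerra, F. (2003) Broken replica symmetry bounds in the mean field spin glass model. \emph{Comm. Math. Phys.} {\bf 233}, 1--12.

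\bibitem{HS} Huang, B., Sellke, M. (2023) A constructive proof of the spherical Parisi formula. arXiv:2311.15495.

\bibitem{JT} Jagannath, A., Tobasco, I. (2017) Low temperature asymptotics of spherical mean field spin glasses. \emph{Comm. Math. Phys.} {\bf 352}, 979--1017. arXiv:1602.00657.

\bibitem{Pan07} Panchenko, D. (2007) A note on Talagrand's positivity principle. \emph{Electron. Commun. Probab.} {\bf 12}, 401--410. arXiv:0708.2453.

\bibitem{Pan13} Panchenko, D. (2013) The Parisi ultrametricity conjecture. \emph{Ann. of Math.} {\bf 177}, 383--393.

\bibitem{PV} Paouris, G., Valettas, P. (2018) A Gaussian small deviation inequality for convex functions. \emph{Ann. Probab.} {\bf 46}, 1441--1454.

\bibitem{Sub21} Subag, E. (2021) Following the ground states of full-RSB spherical spin glasses. \emph{Comm. Pure Appl. Math.} {\bf 74}, 1021--1044.

\bibitem{Sub24} Subag, E. (2024) Free energy landscapes in spherical spin glasses. \emph{Duke Math. J.} {\bf 173}, 1291--1357. arXiv:1804.10576.

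\bibitem{Tal03} Talagrand, M. (2003) On Guerra's broken replica-symmetry bound. \emph{C. R. Math. Acad. Sci. Paris} {\bf 337}, 477--480.

\bibitem{Tal06} Talagrand, M. (2006) Free energy of the spherical mean field model. \emph{Probab. Theory Related Fields} {\bf 134}, 339--382.

\end{thebibliography}

\end{document}
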